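\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\title[The Cohen--Macaulay property of Springer fibers]
{On the Cohen--Macaulay property of\\ a Springer fiber in $\mathfrak{sl}_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

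\keywords{Springer fibers; Cohen--Macaulay varieties; conormal varieties;
quasisymmetric polynomials; Frobenius splitting}

\begin{abstract}
Let $\B_u$ be the reduced variety of complete flags fixed by a nilpotent
endomorphism $u$ of $\Co^n$. We ask when $\B_u$, taken as a whole, is
Cohen--Macaulay. We prove that it is so if the Young diagram of $u$ has at
most two rows, has at most two columns, or is a hook. We prove that it is not
so, and even fails Serre's condition $(S_2)$, as soon as the diagram contains
one of the rectangles $(9,9,9)$ or $(3^8)$. Hence almost no Springer fiber in
$\mathfrak{sl}_n$ is Cohen--Macaulay. The failure is caused by incidence
theorems of projective geometry, such as that of Desargues. In the two-row
case we also find the local equations of $\B_u$, and we identify an Artinian
reduction with the ring of quasisymmetric coinvariants.
\end{abstract}

\maketitle

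\section{Introduction}

\subsection{The variety $\B_u$}
\label{1.1}

Let $V$ be a complex vector space of dimension $n$, and let $\B=\Fl(V)$ be its
variety of complete flags. For a nilpotent $u\in\End(V)$, the Springer fiber is
\[
\B_u=\{(V_0,\ldots,V_n)\in\B\ :\ u(V_i)\subset V_i\ \text{ for all } i\}.
\]
Throughout the paper $\B_u$ carries its \emph{reduced} structure. Up to
isomorphism it is determined by the partition
$J(u)=\lambda=(\lambda_1\geq\lambda_2\geq\ldots)$ listing the lengths of the
Jordan blocks of $u$. We identify $\lambda$ with the Young diagram having rows
of these lengths. We write $(m^r)$ for the rectangle with $r$ rows of length
$m$, so that $\lambda$ contains $(m^r)$ exactly when $\lambda_r\geq m$.

The irreducible components of $\B_u$ form a basis of an irreducible
representation of the symmetric group, and the action of the group reflects the
way in which they meet. So there are two questions about the singularities of
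$\B_u$. One concerns each component separately. The other concerns the gluing
of the components, and it is the subject of this paper. Since $\B_u$ is
connected, equidimensional and usually reducible, the natural form of the second
question is whether $\B_u$ is Cohen--Macaulay.

\subsection{Statement of the main result}
\label{1.2}

Earlier work deals mostly with the first question. All components are smooth
for hooks, by J.A.~Vargas \cite{Var}, and for two rows, by F.~Fung \cite{Fu}.
For two columns, L.~Fresse \cite{Fr} determined the singular components, and
N.~Perrin and E.~Smirnov \cite{PS} proved that each component is normal and
Cohen--Macaulay. L.~Fresse and A.~Melnikov \cite{FM} proved that $\B_u$ has a
singular component exactly when $J(u)$ contains $(2,2,1,1)$ or $(3,2,2)$.
Ideals of the individual two-row components are studied in \cite{SP}.

These results do not decide the second question, because a union of smooth
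varieties need not be Cohen--Macaulay. The closest result known to us is due to
B.~Jia and Y.~Li \cite{JL}. They show that the strictly upper triangular
matrices of rank at most one form a Cohen--Macaulay variety, which settles the
case $J(u)=(2,1,\ldots,1)$. We know of no earlier example of a reduced Springer
fiber that is not Cohen--Macaulay.

\begin{maintheorem}
Let $u\in\End(\Co^n)$ be nilpotent.
\begin{itemize}
\item[\rm (a)] If $J(u)$ contains $(9,9,9)$ or $(3^8)$, then $\B_u$ does not
satisfy Serre's condition $(S_2)$. In particular it is not Cohen--Macaulay.
\item[\rm (b)] The variety $\B_u$ is Cohen--Macaulay in the following cases:
\begin{itemize}
\item[\rm (i)] $J(u)$ has at most two rows;
\item[\rm (ii)] $J(u)$ has at most two columns, that is, $u^2=0$;
\item[\rm (iii)] $J(u)$ is a hook.
\end{itemize}
\end{itemize}
\end{maintheorem}

Thus the Springer fibers with at most $m$ rows are all Cohen--Macaulay if and
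only if $m\leq2$, and the same holds for columns. Part (a) applies to all but
$O(n^3)$ of the partitions of $n$. It also yields examples in the orthogonal
and symplectic Lie algebras (Corollary \ref{cor}).

The theorem is not a full classification. It leaves open the diagrams that
contain neither rectangle and are not listed in (b), and we do not claim that
the two rectangles are minimal. It also makes no assertion about the
scheme-theoretic fibers of the Springer resolution.

\subsection{Notation and standard facts}
\label{1.3}

Let $\lambda^*$ be the partition conjugate to $\lambda=J(u)$. By
N.~Spaltenstein \cite{Sp}, over any algebraically closed field, the components
of $\B_u$ correspond bijectively to the standard tableaux of shape $\lambda$,
and each has dimension
\begin{equation}\label{dim}
\dim\B_u=\sum_a\binom{\lambda_a^*}{2}=\sum_i(i-1)\lambda_i .
\end{equation}
The centralizer $Z(u)\subset GL(V)$ is connected, so it preserves each component.

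For a complete flag $F=(F_i)$ in a space $E$, let $\n(F)$ be the space of
$N\in\End(E)$ with $N(F_i)\subset F_{i-1}$ for all $i$. We identify $\n(F)$ with
the cotangent space $T_F^*\Fl(E)$: the value of $N$ on the tangent vector
induced by $A\in\End(E)$ is $\tr(NA)$. For $v\in E$ and $\xi\in E^*$ we write
$v\xi$ for the endomorphism $x\mapsto\xi(x)v$. The conormal space of a smooth
subvariety $Z$ at a point $z$ is written $(T_zZ)^\perp$. The word ``general''
means ``in a dense Zariski open subset''.

Let $\Oo_u$ be the conjugacy class of $u$, with its Kirillov--Kostant symplectic
form. For $F\in\B$, this form vanishes on the smooth locus of every subvariety
of $\Oo_u\cap\n(F)$ \cite[Theorem 3.3.7 and Proposition 1.3.30]{CG}.

\subsection{Outline of the proof of the main theorem}
\label{1.4}

One component $\K$ of $\B_u$ is a product of flag varieties. A neighborhood of
$\K$ in $\B_u$ is isomorphic to a conic Lagrangian subvariety
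$\Lambda\subset T^*\K$. Suppose that a line is isolated in the fiber of
$\Lambda$ over a point of $\K$. If $\Lambda$ satisfies $(S_2)$, then this line
is linearly independent of the rest of the fiber. In Section 2 we prove this and
turn it into a criterion about the matrix equation
\[
(1+\tau N_1)(1+\tau N_2)\cdots(1+\tau N_m)=1 .
\]

An incidence theorem says that one condition on a configuration follows from
several others. It therefore gives a linear relation among conormal vectors. In
Section 3 we obtain part (a) from two such relations. The first comes from
Desargues' theorem, and the second from four concurrent lines in $\Pp^3$.

Section 4 treats two rows. There $\B_u$ is locally the variety of words that are
trivial in the free product $\Co*\Co$. We compare its degree with the length of
an Artinian reduction, and both turn out to be a Catalan number. Section 5
treats two columns and hooks by Frobenius splitting. An index of the notation
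follows Section 5.

\section{A criterion for the failure of $(S_2)$}

\subsection{Reduction to a Levi subgroup}
\label{2.1}

We begin with a standard observation.

\begin{lemma}\label{levi}
Let $G$ be a connected reductive group, $L$ a Levi subgroup, and
$e\in\mathrm{Lie}(L)$ a nilpotent element. The Springer fiber of $e$ for $G$ has
an open subset isomorphic to the product of an affine space and the Springer
fiber of $e$ for $L$.
\end{lemma}

\begin{proof}
Let $P\supset B$ be a parabolic subgroup with Levi factor $L$, and let $U$ be
the unipotent radical of the opposite parabolic subgroup. The map
$U\times P/B\to G/B$, $(g,F)\mapsto gF$, is an open immersion. If $gF$ lies in
the Springer fiber, then
$\mathrm{Ad}(g^{-1})e\in\mathrm{Lie}(P)\cap(e+\mathrm{Lie}(U))=\{e\}$. So $gF$
lies in the Springer fiber exactly when $g$ centralizes $e$ and $F$ lies in the
Springer fiber for $L$. The centralizer of $e$ in $U$ is an affine space.
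\end{proof}

If a product of nonempty varieties satisfies $(S_2)$, so does each factor.
Hence the failure of $(S_2)$ persists when Jordan blocks are added to $u$.

\subsection{A neighborhood of the component $\K$}
\label{2.2}

We use a lattice presentation of $V$, in the spirit of \cite{MVy}. Let $r$ be
the number of Jordan blocks of $u$. Choose spaces
$E=E_1\supset E_2\supset\ldots$ with $\dim E_a=\lambda_a^*$, so that $\dim E=r$.
We may take
\[
V=\bigoplus_{a\geq1}V^a\ \subset\ t^{-1}E[t^{-1}]=E[t,t^{-1}]/E[t],
\qquad V^a=E_at^{-a},
\]
with $u$ the multiplication by $t$. The flags refining the filtration by the
spaces $\ker u^a$ form a subvariety $\K=\prod_a\Fl(E_a)$ of $\B_u$. By
\eqref{dim} it is a component.

A point of $T^*\K$ is a pair $(F,Y)$, where $F=(F^a)$ with $F^a\in\Fl(E_a)$, and
$Y=(Y_a)$ with $Y_a\in\n(F^a)$. We also regard $Y$ as a block diagonal
endomorphism of $V$. Define a linear map $g_Y:V\to t^{-1}E[t^{-1}]$ by
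\begin{equation}\label{gY}
g_Y(et^{-a})=(t-Y_1)^{-1}(t-Y_2)^{-1}\cdots(t-Y_a)^{-1}e\qquad(e\in E_a),
\end{equation}
and put
\[
\Lambda=\{(F,Y)\in T^*\K\ :\ g_Y(V)\subset V\}.
\]
We give $\Lambda$ its reduced structure, and write $\Lambda_z$ for its fiber
over $z\in\K$. The coefficient of $t^{-b}$ in \eqref{gY} is homogeneous of
degree $b-a$ in $Y$. So $\Lambda$ is closed and conic, and it contains the zero
section.

\begin{proposition}\label{chart}
The map $(F,Y)\mapsto g_Y(F)$ is an isomorphism of $\Lambda$ onto an open subset
of $\B_u$. Moreover $g_Y^{-1}ug_Y=u+Y$ for $(F,Y)\in\Lambda$.
\end{proposition}

\begin{proof}
Let $U$ be the group of $g\in GL(V)$ such that
$(g-1)V^a\subset\bigoplus_{b>a}V^b$ for all $a$. The map $U\times\K\to\B$,
$(g,F)\mapsto gF$, is an open immersion. We have $gF\in\B_u$ exactly when
$g^{-1}ug\in\n(F)$. Now $g^{-1}ug-u$ maps $V^a$ into $\bigoplus_{b\geq a}V^b$,
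while every element of $\n(F)$ maps $V^a$ into $\bigoplus_{b\leq a}V^b$. Hence
$gF\in\B_u$ if and only if $g^{-1}ug=u+Y$ for some $Y$ with $(F,Y)\in T^*\K$.

Let $\pi:V\to E$ be the coefficient of $t^{-1}$. Inverting the block bidiagonal
matrix $t-(u+Y)$ shows that
\[
g_Y(v)=\sum_{j\geq0}\pi\big((u+Y)^jv\big)\,t^{-j-1}.
\]
In particular $g_Y\circ(u+Y)=t\,g_Y$ modulo $E[t]$. If $g\in U$ and
$g^{-1}ug=u+Y$, then, as $\pi g=\pi$, we get
$gv=\sum_j\pi(u^jgv)t^{-j-1}=g_Y(v)$. Thus $g=g_Y$ and $(F,Y)\in\Lambda$.
Conversely, if $(F,Y)\in\Lambda$, then $g_Y\in U$ by \eqref{gY}, and
$g_Y^{-1}ug_Y=u+Y$. The maps $Y\mapsto g_Y$ and $g\mapsto g^{-1}ug-u$ are
therefore inverse morphisms.
\end{proof}

In particular $\Lambda$ has pure dimension $\dim\K$. The next lemma expresses
that it is Lagrangian.

\begin{lemma}\label{conormal}
Let $Z\subset\K$ be a smooth irreducible locally closed subvariety. Then
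$\Lambda_z\subset(T_zZ)^\perp$ for general $z\in Z$.
\end{lemma}

\begin{proof}
Let $\alpha$ be the Liouville form of $T^*\K$. Put $G_0=\prod_aGL(V^a)$ and fix
$F_0\in\K$. Let $\widetilde\Lambda$ be the set of pairs $(l,Y)$ with $l\in G_0$
and $(lF_0,Y)\in\Lambda$. It is smooth and surjective over $\Lambda$, and
$\alpha$ pulls back to $\tr(Y\,dl\,l^{-1})$. With $h=g_Yl$, the assignment
\[
(l,Y)\mapsto h^{-1}uh=l^{-1}(u+Y)l
\]
maps $\widetilde\Lambda$ to $\Oo_u\cap\n(F_0)$. Up to sign, the pullback of the
Kirillov--Kostant form is the differential of
\[
\tr(u\,dh\,h^{-1})=\tr(u\,dg_Y\,g_Y^{-1})+\tr\big((u+Y)\,dl\,l^{-1}\big)
=d\tr(ug_Y)+\tr(Y\,dl\,l^{-1}).
\]
The last equality holds because $u$ has degree $-1$ for the grading of $V$ and
$g_Y\in U$. By \S\ref{1.3}, $d\alpha$ vanishes on the smooth locus of every
subvariety of $\Lambda$.

Let $C$ be a component of $\Lambda|_Z$ dominating $Z$. It is conic, and
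contracting $d\alpha$ with the Euler field shows that $\alpha$ vanishes on its
smooth locus. The map $C\to Z$ is generically a submersion, so a dense subset of
$C$ consists of covectors annihilating $TZ$. Hence all of $C$ does. The other
components of $\Lambda|_Z$ miss the general fiber.
\end{proof}

\subsection{Isolated conormal directions}
\label{2.3}

\begin{proposition}\label{isolated}
Let $z\in\K$ and let $\nu\in\Lambda_z$ be nonzero. Suppose that $[\nu]$ is an
isolated point of $\Pp(\Lambda_z)$, and that $\nu$ lies in the linear span of
$\Lambda_z\setminus\Co\nu$. Then the local ring of $\Lambda$ at $(z,0)$ does not
satisfy $(S_2)$.
\end{proposition}

\begin{proof}
We may work with the analytic local ring $R$ of $\Lambda$ at $(z,0)$. Suppose
that it satisfies $(S_2)$.

The map $\Pp(\Lambda)\to\K$ is proper. So over a small analytic neighborhood $D$
of $z$ we can write $\Pp(\Lambda)=P_1\sqcup P_2$, where both parts are open and
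closed, and the fiber of $P_1$ over $z$ is $\{[\nu]\}$. Let $\Lambda_i$ be the
union of the zero section and the cone over $P_i$. It is a union of irreducible
components of $\Lambda|_D$. Let $H_i\subset D$ be the image of $P_i$, which is a
closed analytic subset.

We claim that $H_1\cap H_2$ has codimension at least two in $D$. The image of
$\Pp(\Lambda)$ is an algebraic subset of $\K$ of dimension less than $\dim\K$.
If the claim failed, $H_1\cap H_2$ would therefore contain an open piece of an
algebraic hypersurface. By Lemma \ref{conormal}, the fiber of $\Pp(\Lambda)$
over a general point of this hypersurface is at most one point. Such a fiber
cannot meet both $P_1$ and $P_2$. This proves the claim.

Choose a vector field $\theta$ on $D$, viewed as a fiberwise linear function on
$T^*D$, with $\theta(\nu)=1$. Let $\varphi$ be the function equal to $\theta$ on
$\Lambda_1$ and to $0$ on $\Lambda_2$. Near any point outside
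$(H_1\cap H_2)\times\{0\}$, the set $\Lambda$ coincides with $\Lambda_1$ or with
$\Lambda_2$, so $\varphi$ is holomorphic there.

Let $R'=R+R\varphi$, a submodule of the product of the local rings of
$\Lambda_1$ and $\Lambda_2$. Its associated primes are minimal primes of $R$,
and $R'/R$ is supported in codimension at least two. If $\mathfrak p$ were a
minimal prime of this support, the exact sequence
\[
0=H^0_{\mathfrak p}(R'_{\mathfrak p})\to(R'/R)_{\mathfrak p}\to
H^1_{\mathfrak p}(R_{\mathfrak p})=0
\]
would give a contradiction. Hence $\varphi\in R$.

So $\varphi$ is the restriction of a holomorphic function $f$ defined near
$(z,0)$ in $T^*\K$. The linear term of $f|_{T_z^*\K}$ takes the value $1$ on
$\nu$ and vanishes on $\Lambda_z\setminus\Co\nu$. This contradicts the
hypothesis on $\nu$.
\end{proof}

\subsection{The criterion}
\label{2.4}

Let $\tau$ be an indeterminate. For a covector $N=(N_1,\ldots,N_m)$ at a point
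of $\Fl(E)^m$, put
\[
M(N)=(1+\tau N_1)(1+\tau N_2)\cdots(1+\tau N_m)\in\End(E)[\tau].
\]
Thus $M$ is a polynomial map on each cotangent space. We write $dM_\nu$ for its
derivative at $\nu$.

\begin{theorem}\label{criterion}
Let $\dim E=r$, and let $Z\subset\Fl(E)^m$ be a smooth irreducible locally
closed subvariety stable under $GL(E)$. Suppose that for general $F\in Z$ there
are covectors $\nu_0,\nu_1,\ldots,\nu_s$ at $F$ with the following properties.
\begin{itemize}
\item[\rm (A)] $M(\nu_i)=1$ for all $i$.
\item[\rm (B)] The covector $\nu_0$ is nonzero and lies in the span of
$\nu_1,\ldots,\nu_s$, none of which is a multiple of $\nu_0$.
\item[\rm (C)] For a general flag $Q\in\Fl(E)$, every $N\in(T_FZ)^\perp$ with
$dM_{\nu_0}(N)\in\n(Q)[\tau]$ is a multiple of $\nu_0$.
\end{itemize}
Then $\B_u$ fails $(S_2)$ whenever $J(u)$ contains $(m^r)$.
\end{theorem}

\begin{proof}
By \S\ref{2.1} we may assume that $u$ has exactly $r$ Jordan blocks, all of
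length at least $m$. In the notation of \S\ref{2.2}, $E_1=\ldots=E_m=E$. Write
$\K=\Fl(E)^m\times\K'$, where we list the first $m$ factors in reverse order.
Fix a complete flag $Q$ of $E$ refining the filtration $(E_a)$.

Consider a covector $Y$ with $Y_a=0$ for $a>m$, and put
$N=(Y_m,\ldots,Y_1)$. We claim that
\begin{equation}\label{sandwich}
M(N)=1\quad\Longrightarrow\quad Y\text{ belongs to }\Lambda
\quad\Longrightarrow\quad M(N)-1\in\n(Q)[\tau].
\end{equation}
Set $\tau=-t^{-1}$, $M=M(N)$, and $\Ll=E[t]\oplus V\subset E[t,t^{-1}]$. For
$a\leq m$ we have $E[t]=(t-Y_a)E[t]\oplus E$. By \eqref{gY} and induction,
\[
E[t]+g_Y(V^1\oplus\ldots\oplus V^m)=(t-Y_1)^{-1}\cdots(t-Y_m)^{-1}E[t]
=M^{-1}t^{-m}E[t].
\]
Also $g_Y(V^a)=M^{-1}V^a$ for $a>m$. Thus $E[t]\oplus g_Y(V)=M^{-1}\Ll$. Since
$g_Y$ is injective, $Y$ belongs to $\Lambda$ if and only if $M\Ll=\Ll$. This
holds if $M=1$. Conversely, if it holds, then for $j\geq1$ the coefficient of
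$\tau^j$ in $M$ maps each $E_a$ into $E_{a+j}$, so it lies in $\n(Q)$. This
proves \eqref{sandwich}.

By Lemma \ref{conormal} there is a dense open subset $Z^0\subset Z\times\K'$
such that $\Lambda_z\subset(T_FZ)^\perp\times\{0\}$ for all $z=(F,F')\in Z^0$.
Take such a point with $F$ general. For general $g\in GL(E)$, the point
$(gF,F')$ still lies in $Z^0$, and (C) holds at $F$ for the flag $g^{-1}Q$.
Replacing $F$ and the $\nu_i$ by their translates under $g$, we may assume that
(C) holds for our fixed flag $Q$.

By (A) and \eqref{sandwich},
\[
\nu_0,\ldots,\nu_s\in\Lambda_z\subset
\{N\in(T_FZ)^\perp\ :\ M(N)-1\in\n(Q)[\tau]\}.
\]
By (C), the Zariski tangent space at $\nu_0$ of the right-hand side is contained
in $\Co\nu_0$. So $[\nu_0]$ is isolated in $\Pp(\Lambda_z)$. By (B),
Proposition \ref{isolated} applies. We conclude by Proposition \ref{chart}.
\end{proof}

The following remark will help us to verify (C).

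\begin{lemma}\label{general}
Let $\mathcal G\subset\End(E)$ be a linear subspace of dimension at most $r-1$.
Then $\mathcal G\cap\n(Q)=0$ for general $Q\in\Fl(E)$.
\end{lemma}

\begin{proof}
For $X\neq0$, the set of flags $Q$ with $X\in\n(Q)$ is empty or is a Springer
fiber. By \eqref{dim} it has codimension at least $r-1$ in $\Fl(E)$. On the
other hand $\dim\Pp(\mathcal G)\leq r-2$.
\end{proof}

\section{Construction of Springer fibers that are not Cohen--Macaulay}

Incidence configurations are a well-known source of singularities of moduli
spaces; see \cite{Vak}. Here they enter through the linear relations that they
impose on conormal vectors.

\subsection{Three rows and Desargues' theorem}
\label{3.1}

\begin{proposition}\label{rows}
If $J(u)$ contains $(9,9,9)$, then $\B_u$ fails $(S_2)$.
\end{proposition}

\begin{proof}
We apply Theorem \ref{criterion} with $r=3$ and $m=9$.

\smallskip
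\emph{The configuration.} Let $a_1,a_2,a_3$ be a basis of $E$, and let
$q=c_1a_1+c_2a_2+c_3a_3$ with general coefficients $c_s$. Below, $(s,i,j)$ runs
over the cyclic permutations of $(1,2,3)$. Put
\[
a_s'=q-a_s,\qquad p_s=a_i-a_j=a_j'-a_i'.
\]
The triangles $(a_s)$ and $(a'_s)$ of $\Pp(E)$ are in perspective from $q$. Their
corresponding sides meet in the points $p_s$. These are collinear, since
$p_1+p_2+p_3=0$; this is Desargues' theorem.

The six vertices range over a dense subset of an irreducible hypersurface of
$\Pp(E)^6$, defined by the concurrence of the three lines $a_sa'_s$. Let $D$ be a
smooth $GL(E)$-stable open part of it consisting of such configurations. Let
$Z\subset\Fl(E)^9$ be the set of tuples of flags whose one-dimensional members
are spanned, in this order, by
\[
a_1,\ p_1,\ a_1',\quad a_2,\ p_2,\ a_2',\quad a_3,\ p_3,\ a_3'
\]
for some point of $D$. Every $N\in(T_FZ)^\perp$ is pulled back from $\Pp(E)^9$.
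Its components therefore have the form
\begin{equation}\label{comps}
a_s\alpha_s,\quad p_s\xi_s,\quad a_s'\alpha_s'\qquad(s=1,2,3),
\end{equation}
with $\alpha_s(a_s)=\xi_s(p_s)=\alpha'_s(a'_s)=0$.

Write $x\wedge y$ for the linear form $\det(x,y,\cdot)$, normalized by
$\det(a_1,a_2,a_3)=1$. Put $\ell_s=c_s\,q\wedge a_s$. This form vanishes on
$q,a_s,a'_s$, and
\[
\ell_1+\ell_2+\ell_3=0,\qquad \ell_s(a_i)\neq0,\qquad\ell_s(a_j)\ne0,\qquad
\ell_s(p_s)=c_s(c_i+c_j)\neq0 .
\]

\smallskip
\emph{Conditions {\rm(A)} and {\rm(B)}.} Let $\nu_0$ be the covector
\eqref{comps} with $\alpha_s=\alpha'_s=\ell_s$ and $\xi_s=0$. Then
\[
M(\nu_0)=(1+\tau q\ell_1)(1+\tau q\ell_2)(1+\tau q\ell_3)=1 .
\]

Suppose that three of the nine points satisfy a relation $\sum\gamma_kv_k=0$,
and that $\ell$ is a linear form vanishing on them. Consider the covector with
components $\gamma_kv_k\ell$ at these three points and $0$ elsewhere. It is
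conormal to the condition that the three points be collinear, so it lies in
$(T_FZ)^\perp$. Its components have zero sum and zero pairwise products, so it
satisfies $M=1$. We take seven such covectors, where $c=c_1+c_2+c_3\neq1$:
\[
\begin{array}{c|c|c}
\text{covector}&\text{relation}&\text{linear form}\\ \hline
\nu_s&a_i-a_j-p_s=0&c_ic_j\,a_j\wedge a_i\\
\nu_{3+s}&a'_i-a'_j+p_s=0&(1-c)^{-1}c_ic_j\,a'_j\wedge a'_i\\
\nu_7&p_1+p_2+p_3=0&p_1\wedge p_2
\end{array}
\]
The component of $\nu_1+\ldots+\nu_6$ at $a_s$ is
$a_s\,(c_s\,q\wedge a_s)=a_s\ell_s$. Since $\sum_kc_ka'_k=(c-1)q$, its component
at $a'_s$ is $a'_s\,(-c_s\,q\wedge a'_s)=a'_s\ell_s$. Hence
$\nu_0-(\nu_1+\ldots+\nu_6)$ has components $p_s\eta_s$ at the points $p_s$ and
no others, and $\sum_sp_s\eta_s=0$. It follows that $\eta_1=\eta_2=\eta_3$, and
that this form vanishes on all the $p_s$. So the difference is a multiple of
$\nu_7$. This proves (A) and (B).

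It also shows that $\nu_0\in(T_FZ)^\perp$. An element of $(T_FZ)^\perp$ with
$\xi_1=\xi_2=\xi_3=0$ is conormal to the hypersurface $D$. Therefore
\begin{equation}\label{line}
\{N\in(T_FZ)^\perp\ :\ \xi_1=\xi_2=\xi_3=0\}=\Co\nu_0 .
\end{equation}

\smallskip
\emph{Condition {\rm(C)}.} Let $N\in(T_FZ)^\perp$ be as in \eqref{comps}, and put
\[
x_s=\ell_s(p_s)\xi_s(q),\qquad y_s=\ell_s(p_s)\xi_s(a'_s).
\]
Since $p_s,q,a'_s$ form a basis, $\xi_s=0$ if and only if $x_s=y_s=0$. The
derivative in the direction $N$ of the product of the $s$-th group of three
factors of $M$ is $B_s=\tau A_s+\tau^2C_s+\tau^3y_sa_s\ell_s$, where $A_s$ is the
sum of the three components \eqref{comps} and
\[
C_s=\ell_s(p_s)\,a_s\xi_s+\big(\alpha_s(a'_s)a_s+\xi_s(a'_s)p_s\big)\ell_s .
\]
Note that $C_sq=x_sa_s$. By the product rule,
\begin{equation}\label{dM}
dM_{\nu_0}(N)=B_1(1-\tau q\ell_1)+(1+\tau q\ell_1)B_2(1+\tau q\ell_3)
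+(1-\tau q\ell_3)B_3 .
\end{equation}
Let $G_k$ be the coefficient of $\tau^k$ in \eqref{dM}, and suppose that all
$G_k$ lie in $\n(Q)$. Let $\Phi_s$ be the flag $\Co q\subset\ker\ell_s$. A general
$Q$ is opposite to $\Phi_1$ and $\Phi_3$, so $\n(Q)$ meets $\n(\Phi_1)$ and
$\n(\Phi_3)$ trivially.

From \eqref{dM} we get
\[
G_4=\ell_1(a_2)\,q\,(y_2\ell_2+x_2\ell_3)\in\n(\Phi_1).
\]
So $G_4=0$, whence $x_2=y_2=0$ and $\xi_2=0$. Using this, we get
\[
G_3=(y_1-x_1)\,a_1\ell_1+y_3\,a_3\ell_3+q\eta
\]
for some linear form $\eta$ with $\eta(q)=0$. As $G_3$ is nilpotent,
\[
0=\tr(G_3^2)=2(y_1-x_1)\,y_3\,\ell_1(a_3)\ell_3(a_1).
\]
Thus $G_3$ lies in $\n(\Phi_1)$ or in $\n(\Phi_3)$. So $G_3=0$, whence $y_1=x_1$
and $y_3=0$.

We have shown that $N$ lies in the subspace of $(T_FZ)^\perp$ defined by
$x_2=y_2=y_3=y_1-x_1=0$. This subspace does not depend on $Q$. By \eqref{line}
it has dimension at most $3$. It contains $\nu_0$, and $dM_{\nu_0}(\nu_0)=0$
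because $M=1$ on the line $\Co\nu_0$. Its image under $N\mapsto G_2$ therefore
has dimension at most $2$. For general $Q$, Lemma \ref{general} gives $G_2=0$.
Finally,
\[
G_2q\equiv x_1a_1+x_3a_3\pmod{\Co q},
\]
so $x_1=x_3=0$. All the $\xi_s$ vanish, and $N\in\Co\nu_0$ by \eqref{line}.
\end{proof}

\subsection{Three columns and four concurrent lines}
\label{3.2}

\begin{proposition}\label{columns}
If $J(u)$ contains $(3^8)$, then $\B_u$ fails $(S_2)$.
\end{proposition}

\begin{proof}
We apply Theorem \ref{criterion} with $r=8$ and $m=3$.

\smallskip
\emph{The configuration.} Consider triples $F=(F^1,F^2,F^3)$ in which $F^1$ and
$F^2$ are opposite. There is a basis $e_1,\ldots,e_8$ of $E$, unique up to
rescaling, in which $\n(F^1)$ and $\n(F^2)$ consist of the strictly upper and
the strictly lower triangular matrices. Let $W$ be the four-dimensional member
of $F^3$, and let $v_j=e_j^*|_W\in W^*$. Put
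\[
I_1=\{2,4\},\qquad I_2=\{6,8\},\qquad I_3=\{1,5\},\qquad I_4=\{3,7\}.
\]
We require that the four lines of $\Pp(W^*)$ spanned by the pairs
$\{v_j:j\in I_a\}$ be concurrent, and that the configuration be otherwise
general. This defines a smooth irreducible $GL(E)$-stable subvariety $Z$. Four
lines in $\Pp^3$ depend on $16$ parameters, and four concurrent lines on $11$.
So $Z$ has codimension $5$.

Let $\mathcal S$ be the space of matrices $S$ with zero diagonal such that
$\im S\subset W\subset\ker S$. Write $S=S_++S_-$ for the decomposition into
upper and lower triangular parts. We identify $S\in\mathcal S$ with the covector
$(S_+,S_-,-S)$ at $F$. Then $(T_FZ)^\perp\subset\mathcal S$. Indeed, the
components of a conormal vector have zero sum, because $Z$ is $GL(E)$-stable.
Its third component lies in $\mathrm{Hom}(E/W,W)$, because the condition on
$F^3$ involves only $W$. For $S\in\mathcal S$ we have $S^2=0$, and so
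\begin{equation}\label{MS}
M(S)=(1+\tau S+\tau^2S_+S_-)(1-\tau S)=1+\tau^2S_+S_-(1-\tau S).
\end{equation}

\smallskip
\emph{Conditions {\rm(A)} and {\rm(B)}.} Put $\varepsilon_a=\sum_{j\in I_a}e_j^*$.
We rescale the basis so that the four forms $\varepsilon_a$ have the same
restriction $o\in W^*$, representing the point of concurrence. Let
$W_0=\ker o\subset W$, and let $d_a\in W_0^*$ be the restriction of $v_j$ for
$j=\min I_a$. Any three of the $d_a$ are independent, so there is a relation
$\sum_a\kappa_ad_a=0$ with all $\kappa_a\neq0$. Identify $\bigwedge^2W_0^*$ with
$W_0$ by a volume form, and put
\[
w_{ab}=\kappa_a\kappa_b\,d_a\wedge d_b\in W_0,\qquad
S^{ab}=w_{ab}\,(\varepsilon_a-\varepsilon_b).
\]
The coordinates of $w_{ab}$ vanish on $I_a\cup I_b$, and those of
$\varepsilon_a-\varepsilon_b$ vanish outside this set. So $S^{ab}\in\mathcal S$,
and for each $l$ either the $l$-th row or the $l$-th column of $S^{ab}$ is zero.
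It follows that $S^{ab}_+S^{ab}_-=0$, and $M(S^{ab})=1$ by \eqref{MS}. Moreover
\[
\sum_{a<b}S^{ab}=\sum_a\Big(\sum_bw_{ab}\Big)\varepsilon_a=0 .
\]
Take $\nu_0=S^{12}$, and let $\nu_1,\ldots,\nu_5$ be the other five matrices.
The six matrices have different sets of nonzero columns, so (A) and (B) hold.

\smallskip
\emph{Condition {\rm(C)}.} Write $\nu_0=S$, with entries $S_{ij}=w_i\gamma_j$,
where $w=w_{12}$ and $\gamma=\varepsilon_1-\varepsilon_2$. Here $w_i\neq0$ exactly
for odd $i$, and $\gamma_j\neq0$ exactly for even $j$. Let
$S'\in(T_FZ)^\perp$ satisfy $dM_{\nu_0}(S')\in\n(Q)[\tau]$. By \eqref{MS}, the
coefficient of $\tau^2$ is $S_+S'_-+S'_+S_-$. Since $\dim(T_FZ)^\perp=5\leq r-1$,
Lemma \ref{general} shows that this coefficient is zero when $Q$ is general.

Let $\xi_j=S'e_j\in W$, so that $S'_{lj}=v_l(\xi_j)$ and $v_j(\xi_j)=0$. For odd
$i\geq j$ with $j$ odd, the $(i,j)$ entry of $S_+S'_-+S'_+S_-$ is
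\[
w_i\sum_{l>i}\gamma_l\,v_l(\xi_j)=0 .
\]
Taking $i=7,5,\ldots,j$ in turn, we obtain
\begin{equation}\label{even}
v_l(\xi_j)=0\qquad\text{for $j$ odd, $l$ even, and $l>j$}.
\end{equation}
For $j=1,3$ the forms $v_j,v_4,v_6,v_8$ are a basis of $W^*$, so
$\xi_1=\xi_3=0$. The equation $S'w=0$ now reads $w_5\xi_5+w_7\xi_7=0$. Together
with \eqref{even}, it shows that $\xi_5$ is annihilated by $v_5,v_6,v_7,v_8$.
These forms are a basis, because their span contains $o$ and restricts to the
span of $d_2,d_3,d_4$ on $W_0$. Hence $\xi_5=\xi_7=0$.

The condition $S'|_W=0$ becomes $\sum_{j\ \mathrm{even}}\xi_jv_j=0$. The only
linear relation among $v_2,v_4,v_6,v_8$ is given by $\gamma$, so
$\xi_j=\gamma_jw'$ for a single vector $w'\in W$. As $v_j(\xi_j)=0$, the vector
$w'$ is annihilated by these four forms. So $w'\in\Co w$, and $S'\in\Co\nu_0$.
\end{proof}

\subsection{Consequences}
\label{3.3}

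Propositions \ref{rows} and \ref{columns} prove part (a) of the Main Theorem.

\begin{corollary}\label{cor}
\begin{itemize}
\item[\rm (i)] The number of partitions of $n$ whose Springer fiber is
Cohen--Macaulay is $O(n^3)$.
\item[\rm (ii)] The difference between dimension and depth of the local rings of
Springer fibers is unbounded, both for $u^3=0$ and in general.
\item[\rm (iii)] Every orthogonal or symplectic Lie algebra of rank at least
$24$ has a Springer fiber that fails $(S_2)$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) If $\lambda$ contains neither rectangle, there are boundedly many
possibilities for its part outside the first two rows and columns. The diagram
is determined by this part together with $n$, $\lambda_1$, $\lambda_2$ and
$\lambda_1^*$.

(ii) By Lemma \ref{levi}, the Springer fiber of type $(3^{8j})$ has an open
subset that is the product of an affine space and $j$ Springer fibers of type
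$(3^8)$. The difference in question is additive in products.

(iii) Apply Lemma \ref{levi} to a Levi subgroup with a factor $GL_{24}$.
\end{proof}

\section{On the two-row case}

\subsection{Trivial words in a free product}
\label{4.1}

Let $\Gamma$ be the free product of two copies of the additive group $\Co$,
whose elements we write as $x(a)$ and $y(b)$. For $k\geq1$ put
\[
\A_k=\{(a_1,b_1,\ldots,a_k,b_k)\in\Co^{2k}\ :\
x(a_1)y(b_1)\cdots x(a_k)y(b_k)=1\text{ in }\Gamma\}.
\]
This set is stable under scalar multiplication. For example, $\A_2$ is given by
$a_1+a_2=b_1+b_2=a_1b_1=0$. Let $\mathrm{Cat}_k=\frac1{k+1}\binom{2k}{k}$, the
number of standard tableaux of shape $(k,k)$. We use the familiar description of
two-row Springer fibers by closed walks in a tree; see \cite{FKK}.

\begin{proposition}\label{words}
The set $\A_k$ is a closed subvariety with $\mathrm{Cat}_k$ irreducible
components, each of dimension $k-1$. If $J(u)=(k,k)$, then $\B_u$ is covered by
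open subsets isomorphic to $\Co\times\A_k$.
\end{proposition}

\begin{proof}
Let $O=\Co[[t]]$. Define lattices in $\Co((t))^2$ by
\[
L^0_0=Oe_1+Oe_2,\qquad L_1^0=Ot^{-1}e_1+Oe_2,\qquad L^0_{i+2}=t^{-1}L^0_i .
\]
The chains of lattices $L_0^0=L_0\subset L_1\subset\ldots\subset L_{2k}$ with
one-dimensional quotients form an iterated $\Pp^1$-bundle $\mathcal C$. Taking
$V=L^0_{2k}/L^0_0$ and $u=t$, we identify $\B_u$ with the subvariety
$L_{2k}=L^0_{2k}$ of $\mathcal C$. The group $GL_2(O)$ acts on it through $Z(u)$.

Let $\Gamma$ act on $\Co((t))^2$ by
\[
x(a)=\begin{pmatrix}1&0\\a&1\end{pmatrix},\qquad
y(b)=\begin{pmatrix}1&bt^{-1}\\0&1\end{pmatrix}.
\]
Write $g_i=x$ for odd $i$ and $g_i=y$ for even $i$. Then $g_i(z)$ fixes
$L_{i-1}^0$, and $z\mapsto g_i(z)L_i^0$ is an affine chart of the projective line
of lattices containing $L^0_{i-1}$ with codimension one. Hence
\[
(z_1,\ldots,z_{2k})\mapsto\big(g_1(z_1)\cdots g_i(z_i)L_i^0\big)_{i}
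\]
is an isomorphism of $\Co^{2k}$ onto an open subset $\Omega\subset\mathcal C$.

Homothety classes of lattices are the vertices of a tree $\mathcal T$
\cite[II.1]{Se}, and $\mathcal C$ is the set of walks of length $2k$ starting at
$v_0=[L_0^0]$. The action above gives a $\Gamma$-equivariant map from the
Bass--Serre tree of $\Gamma$ \cite[I.4]{Se} to $\mathcal T$. By the preceding
paragraph it is locally injective, so it is an isomorphism onto a subtree
$\mathcal T'$. Consequently the stabilizer of $v_0$ in $\Gamma$ is $x(\Co)$, and
$\Omega$ consists of the walks that stay in $\mathcal T'$.

Thus $\Omega\cap\B_u$ is defined by
$g_1(z_1)\cdots g_{2k}(z_{2k})\in x(\Co)$. When this holds, the product equals
$x(\sigma)$ with $\sigma=z_1+z_3+\ldots+z_{2k-1}$. So
$z\mapsto(\sigma;\,z_1-\sigma,z_2,\ldots,z_{2k})$ identifies $\Omega\cap\B_u$ with
$\Co\times\A_k$. In particular $\A_k$ is closed.

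Let $v$ be a vertex at distance $d$ from $v_0$. Its $GL_2(O)$-orbit consists of
all such vertices, and is an irreducible variety of dimension $d$. The vertices
$[g_1(z_1)\cdots g_d(z_d)L_d^0]$ with $z_2,\ldots,z_d\neq0$ form a
$d$-dimensional constructible subset of this orbit, contained in $\mathcal T'$.
So a general element of $GL_2(O)$ moves $v$ into $\mathcal T'$, and the same
holds for all the vertices of a given walk at once. Therefore the
$Z(u)$-translates of $\Omega\cap\B_u$ cover $\B_u$. In particular $\Omega$ meets
every component, and the remaining assertion follows from \S\ref{1.3}.
\end{proof}

\subsection{Equations and Hilbert series}
\label{4.2}

Let $X,Y$ be noncommuting variables. Let
$\mathcal I_k\subset\Co[a_1,b_1,\ldots,a_k,b_k]$ be the ideal generated by the
coefficients of the series
\[
e^{a_1X}e^{b_1Y}\cdots e^{a_kX}e^{b_kY}-1 .
\]
These are K.-T.~Chen's iterated integrals \cite{Ch} of a path made of horizontal
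and vertical segments. They are homogeneous. They vanish on $\A_k$, since
$x(a)\mapsto e^{aX}$, $y(b)\mapsto e^{bY}$ defines a homomorphism on $\Gamma$.

For a composition $\alpha=(\alpha_1,\ldots,\alpha_l)$ let
\[
\mathsf M_\alpha=\sum_{i_1<\ldots<i_l}a_{i_1}^{\alpha_1}\cdots a_{i_l}^{\alpha_l}
\]
be the monomial quasisymmetric polynomial in $a_1,\ldots,a_k$. Let $\mathcal R_k$
be the quotient of $\Co[a_1,\ldots,a_k]$ by all $\mathsf M_\alpha$ of positive
degree. J.-C.~Aval, F.~Bergeron and N.~Bergeron \cite[Theorem 1.1]{ABB} proved
that $\mathcal R_k$ has dimension $\mathrm{Cat}_k$ and Hilbert series
\[
h_k(q)=\sum_{j=0}^{k-1}\frac{k-j}{k+j}\binom{k+j}{j}q^j .
\]

\begin{lemma}\label{qsym}
The substitution $b_i=a_i$, $1\leq i\leq k$, maps $\mathcal I_k$ onto the ideal
generated by the $\mathsf M_\alpha$ of positive degree.
\end{lemma}

\begin{proof}
Write $g(a)=e^{aX}e^{aY}=\sum_{m\geq0}G_ma^m$. Then
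\[
g(a_1)\cdots g(a_k)=\sum_\alpha\mathsf M_\alpha\,G_{\alpha_1}\cdots G_{\alpha_l}.
\]
It suffices to show that the products $G_{\alpha_1}\cdots G_{\alpha_l}$ are
linearly independent. We have
\[
g(a)^{-1}g'(a)=e^{-aY}Xe^{aY}+Y=:\sum_{m\geq1}D_ma^{m-1},
\]
so $mG_m=\sum_{i=1}^mG_{m-i}D_i$. Both $G_m$ and $D_m$ are homogeneous of degree
$m$, and the two families generate the same algebra.

In the lexicographic order with $X>Y$, the leading word of $D_m$ is $XY^{m-1}$.
So the products $D_{\alpha_1}\cdots D_{\alpha_l}$ have distinct leading words,
and form a basis of this algebra. The products
$G_{\alpha_1}\cdots G_{\alpha_l}$ span it and are equally numerous in each
degree. Hence they form a basis too.
\end{proof}

\begin{theorem}\label{tworow}
The variety $\A_k$ is Cohen--Macaulay. Its ideal is $\mathcal I_k$, and its
coordinate ring has Hilbert series $h_k(q)/(1-q)^{k-1}$.
\end{theorem}

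\begin{proof}
Let $S=\Co[a_1,b_1,\ldots,a_k,b_k]$, let $I\supset\mathcal I_k$ be the radical
ideal of $\A_k$, and let $R=S/I$. Let $\theta$ be the sequence of the $k-1$
linear forms $a_i-b_i$ with $i<k$. The ideal $\mathcal I_k$ contains $\sum a_i$
and $\sum b_i$, so $a_k-b_k\in\mathcal I_k+(\theta)$. By Lemma \ref{qsym},
$S/(\mathcal I_k+(\theta))=\mathcal R_k$, and this ring maps onto $R/\theta R$.

By Proposition \ref{words}, $\dim R=k-1$ and $\deg R\geq\mathrm{Cat}_k$. So
$\theta$ is a linear system of parameters of $R$. For such a system
$\dim_\Co R/\theta R\geq\deg R$, with equality if and only if $R$ is
Cohen--Macaulay \cite[\S4.7]{BH}. Now
\[
\mathrm{Cat}_k=\dim_\Co\mathcal R_k\geq\dim_\Co R/\theta R\geq\deg R
\geq\mathrm{Cat}_k .
\]
Hence $R$ is Cohen--Macaulay and $R/\theta R=\mathcal R_k$, which gives the
Hilbert series.

We also get $I\subset\mathcal I_k+(\theta)$. As $\theta$ is a regular sequence on
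$R$, we have $I\cap(\theta)=\theta I$. Thus $I=\mathcal I_k+\theta I$, and
$I=\mathcal I_k$ by the graded Nakayama lemma.
\end{proof}

\subsection{Proof of case (i)}
\label{4.3}

For $J(u)=(k,k)$, the variety $\B_u$ is Cohen--Macaulay by Proposition
\ref{words} and Theorem \ref{tworow}. We deduce the case $(k,l)$ with $l<k$.

Keep $J(u)=(k,k)$, and let $f_1,f_2$ generate $V$ over $\Co[u]$. Consider the
open subset of $\B_u$ on which $V_{k+l}$ is complementary to the span of
$f_2,uf_2,\ldots,u^{k-l-1}f_2$. There $V/V_{k+l}$ is cyclic, so the members of
the flag above $V_{k+l}$ are determined by $V_{k+l}$. Moreover $V_{k+l}$ is
generated by $u^{k-l}f_2$ and $f_1+p(u)f_2$, for a unique polynomial $p$ of
degree less than $k-l$.

Hence $V_{k+l}$ is the image of $V'=\Co[u]f_1\oplus\Co[u]u^{k-l}f_2$ under the
element of $Z(u)$ given by $f_1\mapsto f_1+p(u)f_2$, $f_2\mapsto f_2$. The open
subset is therefore isomorphic to $\Co^{k-l}\times\B_{u|V'}$, and
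$J(u|_{V'})=(k,l)$. So $\B_{u|V'}$ is Cohen--Macaulay. \qed

\section{On the two-column case and the hook case}

In \S\ref{5.1} and \S\ref{5.2} the ground field $\Bbbk$ is algebraically closed
of characteristic $p>0$. We follow \cite{BK} for the terminology of Frobenius
splitting.

\subsection{Split Springer fibers are Cohen--Macaulay}
\label{5.1}

The next lemma is a determinantal form of the hyperplane section argument of
I.~Mirkovi\'c and K.~Vilonen \cite[\S3]{MV}.

\begin{lemma}\label{stci}
Let $c$ be the codimension of $\B_u$ in $\B$. Locally on $\B$, the set $\B_u$ is
the zero set of $c$ functions.
\end{lemma}

\begin{proof}
Choose locally a basis $v_1,\ldots,v_n$ adapted to the flag $(V_j)$. For a
sequence $\alpha=(\alpha_1,\ldots,\alpha_n)$ of nonnegative integers with sum
$n$, put
\[
\Delta_\alpha=\det\big(u^iv_j\ :\ 1\leq j\leq n,\ 0\leq i<\alpha_j\big),\qquad
\hgt\alpha=\sum_{j=1}^n(\alpha_1+\ldots+\alpha_j-j),
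\]
and let $f_s=\sum_{\hgt\alpha=s}\Delta_\alpha$.

For a given flag define $\delta$ by
$\delta_1+\ldots+\delta_j=\dim\Bbbk[u]V_j$. Then $\Delta_\delta\neq0$. If
$\Delta_\alpha\neq0$, then
$\alpha_1+\ldots+\alpha_j\leq\delta_1+\ldots+\delta_j$ for all $j$, so either
$\alpha=\delta$ or $\hgt\alpha<\hgt\delta$. Thus $\hgt\delta$ is the largest $s$
such that $f_s$ does not vanish at the flag.

We have $j\leq\dim\Bbbk[u]V_j\leq\lambda_1+\ldots+\lambda_j$. Hence
$0\leq\hgt\delta\leq\hgt\lambda$, and $\hgt\lambda=c$ by \eqref{dim}. The flag
lies in $\B_u$ exactly when $\hgt\delta=0$. So $\B_u$ is the zero set of
$f_1,\ldots,f_c$.
\end{proof}

\begin{proposition}\label{splitCM}
If $\B_u$ is Frobenius split, then it is Cohen--Macaulay.
\end{proposition}

\begin{proof}
This is a standard argument in the style of \cite{HR}. Let $(S,\mathfrak m)$ be
the local ring of $\B$ at a point of $\B_u$, and let $R=S/I$ be that of $\B_u$.
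Let $I'=(f_1,\ldots,f_c)$ be given by Lemma \ref{stci}. Then $S/I'$ is a complete
intersection of dimension $\dim R$.

For large $e$ we have $I^{[p^e]}\subset I'\subset I$. So the $e$-th power of the
Frobenius map of $R$ factors through $S/I'$, and it kills
$H^i_{\mathfrak m}(R)$ for $i<\dim R$. On the other hand, it is injective on
local cohomology because $R$ is split. Hence these groups vanish.
\end{proof}

\subsection{A splitting compatible with all components}
\label{5.2}

For $u^2=0$, the individual components are shown to be split in \cite{PS}. We
need one splitting that works for all of them. We obtain it by the method of
Mehta and Ramanathan, as extended to orbit closures of spherical subgroups by
X.~He and J.F.~Thomsen \cite{HT}.

\begin{proposition}\label{split}
If $u^2=0$, then $\B$ is Frobenius split compatibly with $\B_u$.
\end{proposition}

\begin{proof}
Let $s$ be the rank of $u$, and put $m=n-2s$. Let $P$ be the stabilizer of
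$\im u\subset\ker u$. The flags refining this filtration form a Schubert variety
$\B_P=\Fl_s\times\Fl_m\times\Fl_s$, where $u$ identifies the last factor with the
first. Let $\Delta\cong\Fl_s\times\Fl_m$ be the subvariety on which these two
factors agree. For a permutation $w$, let $\Delta(w)$ be the set of flags in
relative position $w$ to some flag of $\Delta$.

\smallskip
\emph{Every $Z(u)$-orbit in $\B$ has the form $\Delta(w)$.} The group $Z(u)$ is
the semidirect product of $GL_s\times GL_m$ and the unipotent radical $U_P$ of
$P$. A flag $F$ induces flags on the three graded pieces of the filtration, that
is, a point $F'\in\B_P$. The relative position $w_2$ of $(F',F)$ is a minimal
coset representative for the Weyl group of $P$, and $U_PF$ is the set of all
flags in position $w_2$ to $F'$. By the Bruhat decomposition of $GL_s$, the orbit
of $F'$ is $\Delta(w_1)$ for a permutation $w_1$ of $\{1,\ldots,s\}$. The lengths
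of $w_1$ and $w_2$ add, so $Z(u)F=\Delta(w_1w_2)$.

It therefore suffices to split $\B$ compatibly with the closures of all the
$\Delta(w)$.

\smallskip
\emph{The splitting.} Fix a reduced word $(i_1,\ldots,i_l)$ of the longest
permutation. Let $\mathcal Z$ be the variety of sequences of flags
$(F^0,\ldots,F^l)$ such that $F^0\in\Delta$ and $F^j$ differs from $F^{j-1}$ at
most in dimension $i_j$. It is an iterated $\Pp^1$-bundle over $\Delta$, with
projections $\pi_j:\mathcal Z\to\B$. The divisors $\partial_j=\{F^j=F^{j-1}\}$
have normal crossings, and their intersection is $\Delta$.

Let $\Ll_\rho=\bigotimes_i(\det V_i)^{-1}$. The relative tangent bundle of the
$j$-th step of the tower is
$\Oo(\partial_j)\otimes\pi_j^*\Ll_\rho\otimes\pi_{j-1}^*\Ll_\rho^{-1}$. Hence
\[
\omega_{\mathcal Z}^{-1}=\Oo\big(\textstyle\sum_j\partial_j\big)\otimes
\pi_l^*\Ll_\rho\otimes\pi_0^*\mathcal M,\qquad
\mathcal M=\omega_\Delta^{-1}\otimes\Ll_\rho^{-1}|_\Delta .
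\]
On $\Delta=\Fl_s\times\Fl_m$ we have
$\Ll_\rho|_\Delta=\Ll_\rho^2\boxtimes\Ll_\rho$ and
$\mathcal M=\Oo\boxtimes\Ll_\rho$. For globally generated line bundles on flag
varieties, restriction of sections to a Schubert variety and multiplication of
sections are surjective \cite[\S3.1]{BK}. So the map
\[
H^0(\B,\Ll_\rho^{p-1})\otimes H^0(\Delta,\mathcal M^{p-1})\to
H^0(\Delta,\omega_\Delta^{1-p})
\]
is surjective. Consequently there is a section $\sigma'$ of
$(\pi_l^*\Ll_\rho\otimes\pi_0^*\mathcal M)^{p-1}$ whose restriction to $\Delta$ is
a splitting of the flag variety $\Delta$.

Multiply $\sigma'$ by the $(p-1)$-th power of the equation of
$\sum_j\partial_j$. This gives a section $\sigma$ of
$\omega_{\mathcal Z}^{1-p}$, that is, a $p^{-1}$-linear endomorphism of
$\Oo_{\mathcal Z}$. It preserves the ideal of each $\partial_j$, and by
adjunction it induces $\sigma'|_\Delta$ on $\Delta$, up to a nonzero scalar. So
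the constant $\sigma(1)$ is nonzero. After rescaling, $\sigma$ splits
$\mathcal Z$ compatibly with all intersections of the $\partial_j$.

The map $(\pi_0,\pi_l):\mathcal Z\to\Delta\times\B$ is birational, so
$\pi_{l*}\Oo_{\mathcal Z}=\Oo_\B$. By \cite[Lemma 1.1.8]{BK}, the splitting
descends to $\B$, compatibly with the images of these intersections. Every $w$
has a reduced word that is a subword of $(i_1,\ldots,i_l)$, and the image of the
corresponding intersection is the closure of $\Delta(w)$.
\end{proof}

\subsection{Proof of cases (ii) and (iii)}
\label{5.3}

Take for $u$ the integral matrix in Jordan form with weakly decreasing block
lengths. Let $\mathfrak B$ be the closure, in the flag scheme over $\mathbb Z$,
of the reduced Springer fiber over $\mathbb Q$. It is flat and projective over
$\mathbb Z$. For large $p$ its geometric fiber in characteristic $p$ is reduced,
and is the Springer fiber of $u$ in that characteristic. If one such fiber is
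Cohen--Macaulay, then so is the generic fiber, and hence so is the complex
variety $\B_u$. By Proposition \ref{splitCM}, it remains to see that the Springer
fiber is Frobenius split for large $p$.

In case (ii) this is Proposition \ref{split}.

For case (iii) we use a theorem of S.~Karp and M.~Precup
\cite[Theorem 1.5]{KP}: for our choice of $u$, the component attached to a
\emph{Richardson tableau} is a Richardson variety for the standard pair of
opposite Borel subgroups. A standard tableau is called Richardson if, for each
entry $j$ in a row $i>1$, the largest entry less than $j$ in row $i-1$ exceeds
all entries less than $j$ in the rows $i,i+1,\ldots$ For a hook there are no
entries of the latter kind, so the condition always holds.

Thus $\B_u$ is a union of Richardson varieties over $\Co$, and therefore also in
large characteristic. The flag variety is split compatibly with all Schubert
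varieties and all opposite Schubert varieties \cite[Theorem 2.3.1]{BK}, hence
with any union of their intersections. So $\B_u$ is split for large $p$. This
finishes the proof of the Main Theorem. \qed

\section*{Index of the notation}

\begin{itemize}
\item[\ref{1.1}\ ] $V$, $u$, $\B$, $\Fl(V)$, $\B_u$, $J(u)$, $(m^r)$
\item[\ref{1.3}\ ] $\lambda^*$, $Z(u)$, $\n(F)$, $v\xi$, $(T_zZ)^\perp$, $\Oo_u$
\item[\ref{2.2}\ ] $E$, $E_a$, $V^a$, $\K$, $g_Y$, $\Lambda$, $\Lambda_z$
\item[\ref{2.4}\ ] $\tau$, $M(N)$, $dM_\nu$
\item[\ref{4.1}\ ] $\Gamma$, $x(a)$, $y(b)$, $\A_k$, $\mathrm{Cat}_k$
\item[\ref{4.2}\ ] $\mathcal I_k$, $\mathsf M_\alpha$, $\mathcal R_k$, $h_k(q)$
\end{itemize}

\end{document}
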